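\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F_p}
\newcommand{\AG}{\operatorname{AG}}

\title{A short proof of the equality case in the direction bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p$ be prime. Sziklai recently classified the noncollinear sets of
$2m+1\le p$ points in $\AG(2,p)$ with exactly $m+2$ directions: in suitable
coordinates, such a set is formed by the origin and a copy of the
multiplicative subgroup of order $m$ on each axis. We give a short
self-contained proof. It uses root counts for the derivatives of one
polynomial, followed by one double count.
\end{abstract}
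\maketitle

\section{Introduction}

Given a prime $p$ and a set $U\subseteq\AG(2,p)=\F^2$, denote by
$D(U)\subseteq\F\cup\{\infty\}$ the set of directions of the lines spanned
by $U$. If $U$ is noncollinear and has at most $p$ points, then
\[
 |D(U)|\ge\frac{|U|+3}{2}.
\]
This was proved by R\'edei and Megyesi \cite{Redei} for $|U|=p$, and in
general by Sz\H{o}nyi \cite{Szonyi} and, independently, Blokhuis (see
\cite{FST}). The extremal sets of size $p$ were described by Lov\'asz and
Schrijver \cite{LS}, and those of every size by Sziklai \cite{Sziklai}.
We give a simpler proof of his result.

\begin{theorem}[Sziklai]\label{thm:main}
Suppose that $p$ is prime, $m\ge1$ and $2m+1\le p$. A noncollinear set $U$
of $2m+1$ points in $\AG(2,p)$ has exactly $m+2$ directions if and only if
$m$ divides $p-1$ and $U$ is affinely equivalent to
\[
 \{(0,0)\}\ \cup\ (H\times\{0\})\ \cup\ (\{0\}\times H),
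\]
with $H\le\F^\times$ the subgroup of order $m$.
\end{theorem}

Three ingredients come from earlier work. Dividing $X^p-X$ by the R\'edei
polynomial is Sz\H{o}nyi's method; its equality case,
Lemma~\ref{lem:direction}(a), appears in \cite[Section~2]{Sziklai}.
The weights obtained from a second derivative are Sziklai's, shifted here
by one, and the first three identities in Proposition~\ref{prop:weights}
are equivalent to those in \cite[Proposition~3]{Sziklai}. Finally,
Lemma~\ref{lem:direction}(b), which says that the points of tangency in one
direction are collinear, is a small part of the centroid-line lemma of
Csajb\'ok \cite[Lemma~3.2]{Csajbok}, as adapted in
\cite[Lemma~4]{Sziklai}. We use his divisibility argument for it.

The main simplification is the observation that the points of tangency in
any single direction carry a third of the total weight. This immediately
forces their line to contain $m+1$ points of $U$. It replaces the
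centroids, the weighted centre, the concurrence theorem and the
collinearity lemma of \cite[Section~4]{Sziklai}. The weight identities
also become easier. We read all multiplicities directly from one multiple
of the R\'edei polynomial, so the two-variable differential identity, the
homogenization and the argument with Newton's identities in \cite{Sziklai}
are not needed. Two root counts give two inequalities, and a sum over
nonincident point--line pairs, a device familiar from Conway's proof of
the de Bruijn--Erd\H{o}s theorem \cite[Theorem~19.1]{LW}, turns both into
equalities. No result from these sources is assumed below.

From now on $U$ is noncollinear, $n=|U|=2m+1\le p$, and $D=D(U)$ has $m+2$
elements. Since $m+2\le p$, we may choose coordinates with
$\infty\notin D$. A line $\ell$ is a \emph{secant} if
$k_\ell=|U\cap\ell|\ge2$, and sums indexed by $\ell$ run over secants.
A point $P\in U$ lies on $t(P)$ secants. These partition
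$U\setminus\{P\}$, so
\begin{equation}\label{eq:pencil}
 \sum_{\ell\ni P}(k_\ell-1)=2m.
\end{equation}
For $d\in D$, let $T_d$ be the set of points of $U$ lying on no secant of
slope $d$. These are the points of tangency in direction $d$.
Subscripts $X$ and $Y$ denote partial derivatives, and $\deg$ denotes
total degree.

\section{A multiple of the R\'edei polynomial}

For $P=(a,b)\in U$ put $L_P=X+aY-b$, and let
\[
 R(X,Y)=\prod_{P\in U}L_P,\qquad W(Y)=\prod_{y\in\F\setminus D}(Y-y).
\]
The point $P$ lies on the line with slope $d$ and intercept $e$ precisely
when $L_P(X,d)=X-e$.

\begin{lemma}\label{lem:multiple}
In $\F[X,Y]$, the polynomial $R$ has a multiple of the form
\[
 F=X^p-X+W(Y)S(X,Y),\qquad \deg_XS\le m+1,\qquad \deg S_{XX}\le m-1.
\]
\end{lemma}

\begin{proof}
As $R$ is monic in $X$, division with remainder gives a multiple
$F=X^p-X+g$ of $R$ with $\deg_Xg<n$. The points of $U$ have distinct
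abscissas. Multiplying $R$ by $X+aY$ for each $a\in\F$ that is not one of
them, we get a polynomial with leading form
$\prod_{a\in\F}(X+aY)=X^p-XY^{p-1}$. Hence
\[
 X^p-X\equiv XY^{p-1}+h\pmod R,\qquad \deg h<p.
\]
Reduction modulo $R$ leaves $XY^{p-1}$ unchanged, and it does not raise
the degree of $h$, because $\deg R=\deg_XR$. So $g+XY^{p-1}$ has degree
less than $p$.

If $y\in\F\setminus D$, then $R(X,y)$ has $n$ distinct roots in $\F$. All
are roots of $g(X,y)$, so $g(X,y)=0$. Thus $g=WS$ for some polynomial $S$.
Since $W$ is monic of degree $p-m-2$, comparing leading forms gives
$\deg(S+XY^{m+1})\le m+1$. Both bounds follow.
\end{proof}

We say that a polynomial \emph{has order at least $j$} at $(e,d)$ if it
lies in the ideal $(X-e,Y-d)^j$; for $j\le0$ this is no condition.
Suppose that the line with slope $d$ and intercept $e$ contains $k$ points
of $U$. Then $k$ linear factors of $F$ vanish at $(e,d)$, and therefore
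\begin{equation}\label{eq:order}
 F,\ F_X,\ F_Y,\ F_{XX}\quad\text{have orders at least}\quad
 k,\ k-1,\ k-1,\ k-2\quad\text{at }(e,d).
\end{equation}

\begin{lemma}\label{lem:direction}
Let $d\in D$.
\begin{enumerate}
\item[(a)] Exactly $m+1$ lines of slope $d$ meet $U$. If the $i$th has
intercept $e_i$ and contains $k_i$ points of $U$, then
\[
 \sum_i(k_i-1)=m,\qquad
 F_X(X,d)=c\prod_i(X-e_i)^{k_i-1}\quad\text{with }c\in\F^\times.
\]
\item[(b)] The set $T_d$ is collinear.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r$ be the number of such lines, and put $f(X)=W(d)S(X,d)$.
By \eqref{eq:order}, each $e_i$ is a root of $f$, and the polynomial
$B=\prod_i(X-e_i)^{k_i-1}$, of degree $n-r$, divides $F_X(X,d)=f'-1$.
As $d\in D$, the polynomial $B$ is nonconstant, so $f\ne0$. Also $r\ge2$,
as $U$ is noncollinear. Thus
\[
 2\le r\le\deg f\le m+1<p.
\]
It follows that $f'-1$ is nonzero of degree at most $m$, whence
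$n-r\le m$. So $r=m+1$, $\deg B=m$, and $f'-1=cB$ with $c\ne0$.

(b) The polynomial $F_Y(X,d)$ has degree at most $m+1$ by
Lemma~\ref{lem:multiple}, and is divisible by $B$ by \eqref{eq:order}.
Hence there are $\lambda,\mu\in\F$ with
\[
 F_Y(X,d)=(\lambda X+\mu)F_X(X,d).
\]
Let $P=(a,b)\in T_d$ and $e=b-ad$. Since $L_P$ divides $F$ and vanishes at
$(e,d)$, the product rule gives $F_Y(e,d)=aF_X(e,d)$. Moreover
$F_X(e,d)\ne0$ by (a). Therefore $a=\lambda e+\mu$, that is,
$(1+\lambda d)a-\lambda b=\mu$. The coefficients $1+\lambda d$ and
$\lambda$ are not both zero, so this is the equation of a line.
\end{proof}

\section{Weights and a double count}

We have $F_{XX}=WS_{XX}$, and $W(d)\ne0$ for $d\in D$. The polynomial
$S_{XX}$ is nonzero, since $F_X(X,d)$ has degree $m$ and $1\le m<p$.
Define the \emph{weight} of $P\in U$ to be the positive integer
\[
 \omega(P)=1+(\text{the multiplicity of the factor $L_P$ in $S_{XX}$}).
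\]
For a set $A$ of points, $\omega(A)$ is the total weight of $U\cap A$.

\begin{lemma}\label{lem:bounds}
Every secant $\ell$ and every point $P\in U$ satisfy
\[
 \omega(\ell)\le2(k_\ell-1),\qquad (t(P)-1)\,\omega(P)\ge m.
\]
\end{lemma}

\begin{proof}
Let $\ell$ have slope $d$ and intercept $e$. By
Lemma~\ref{lem:direction}(a), $e$ is a root of $F_X(X,d)$ of multiplicity
exactly $k_\ell-1$, and $1\le k_\ell-1\le m<p$. So its multiplicity in the
derivative $W(d)S_{XX}(X,d)$ is exactly $k_\ell-2$. Each $Q\in U\cap\ell$
contributes a factor $L_Q(X,d)^{\omega(Q)-1}=(X-e)^{\omega(Q)-1}$ to this
derivative. Hence $\omega(\ell)-k_\ell\le k_\ell-2$, which is the first
inequality.

For the second, let $P=(a,b)$ and $w=\omega(P)$, and write
$S_{XX}=L_P^{w-1}\Psi$. Since $L_P\nmid\Psi$, the polynomial
$\psi(Y)=\Psi(b-aY,Y)$ is nonzero, and its degree is at most $m-w$ by
Lemma~\ref{lem:multiple}. Take a secant $\ell$ through $P$, with slope $d$
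and intercept $e$. By \eqref{eq:order}, $S_{XX}$ has order at least
$k_\ell-2$ at $(e,d)$, so $\Psi$ has order at least $k_\ell-1-w$ there.
Thus $\psi$ vanishes at $d$ with multiplicity at least $k_\ell-1-w$.
The secants through $P$ have distinct slopes, so \eqref{eq:pencil} gives
\[
 m-w\ge\sum_{\ell\ni P}(k_\ell-1-w)=2m-t(P)w.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:weights}
For every secant $\ell$, every $P\in U$ and every $d\in D$,
\[
 \omega(\ell)=2(k_\ell-1),\qquad (t(P)-1)\,\omega(P)=m,\qquad
 \omega(U)=3m,\qquad \omega(T_d)=m.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:direction}(a) gives $\sum_\ell(k_\ell-1)=m(m+2)$, and
counting ordered pairs of points gives $\sum_\ell k_\ell(k_\ell-1)=2mn$.
Together with \eqref{eq:pencil}, these yield
\[
 \sum_\ell(n-k_\ell)(k_\ell-1)=nm^2,\qquad
 \sum_{\ell\ni P}(n-k_\ell)=2m\,(t(P)-1).
\]
Now count each secant once for every point of $U$ outside it. By
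Lemma~\ref{lem:bounds},
\[
 2nm^2\le2m\sum_{P\in U}(t(P)-1)\,\omega(P)
 =\sum_\ell(n-k_\ell)\,\omega(\ell)
 \le2\sum_\ell(n-k_\ell)(k_\ell-1)=2nm^2.
\]
Every $n-k_\ell$ is positive, so all the inequalities of
Lemma~\ref{lem:bounds} are equalities.

Adding the weights of the secants through a point $P$, we obtain
$\omega(U)+(t(P)-1)\,\omega(P)=4m$ by \eqref{eq:pencil}. Hence
$\omega(U)=3m$. By Lemma~\ref{lem:direction}(a), the secants of slope $d$
have total weight $2m$, which leaves weight $m$ for $T_d$.
\end{proof}

\section{A long secant and the classification}

Each $T_d$ is collinear, and is nonempty because its weight is $m$. So it
is contained in a secant. (If $T_d$ is a single point, join it to any
other point of $U$.)

\begin{lemma}\label{lem:long}
Some secant contains exactly $m+1$ points of $U$.
\end{lemma}

\begin{proof}
Fix $d\in D$ and a secant $\ell\supseteq T_d$. Suppose that some
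$Q\in U\setminus\ell$ has $\omega(Q)\ge2$. The lines joining $Q$ to the
points of $U\cap\ell$ are distinct secants, so $t(Q)\ge k_\ell$.
Proposition~\ref{prop:weights} now gives
\[
 m=(t(Q)-1)\,\omega(Q)\ge2(k_\ell-1)=\omega(\ell)\ge\omega(T_d)=m.
\]
Equality forces $t(Q)=k_\ell$ and $U\cap\ell=T_d$. Thus every secant
through $Q$ contains a point of $T_d$, and so none of them has slope $d$.
But this means that $Q\in T_d\subseteq\ell$, a contradiction.

Hence all points of $U\setminus\ell$ have weight $1$. Therefore
$3m=\omega(U)=2(k_\ell-1)+(n-k_\ell)$, which gives $k_\ell=m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $|D(U)|=m+2$. Let $\ell$ be a secant with $m+1$ points of $U$,
and let $d$ be its slope. By Lemma~\ref{lem:direction}(a), no other secant
has slope $d$. So $U\setminus\ell=T_d$, and these $m$ points lie on a
secant $\ell'$ of some slope $d'\ne d$. The lines of slope $d'$ through
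the points of $U\cap\ell$ already account for all $m+1$ lines of that
slope meeting $U$. Hence $\ell'$ is one of them, and $\ell$ and $\ell'$
meet in a point of $U$.

Take $\ell$ and $\ell'$ as the coordinate axes, scaled so that
\[
 U=\{(0,0)\}\cup(A\times\{0\})\cup(\{0\}\times H),\qquad
 A,H\subseteq\F^\times,\quad |A|=|H|=m,\quad 1\in A\cap H.
\]
The directions of this set are $0$, $\infty$ and the elements of
$-HA^{-1}$, so $|HA^{-1}|=m$. As $HA^{-1}$ contains both $H$ and $A^{-1}$,
all three sets coincide. In particular $HH=H$, so $H$ is a subgroup of
$\F^\times$ of order $m$, and $A=H^{-1}=H$. By Lagrange's theorem,
$m\mid p-1$.

In the other direction, if $H$ is a subgroup of order $m$, then the
directions of the set in the theorem are $0$, $\infty$ and the $m$
elements of $-H$. Affine transformations preserve the number of
directions, so every affine image of this set has exactly $m+2$.
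\end{proof}

\end{document}
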